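\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Haf}{\operatorname{Haf}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A Cox ring approach to soft limits of scalar field theories}
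\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the local Lorentz invariant theories of massless scalar fields whose tree amplitudes vanish to a prescribed order $\sigma$ as one momentum tends to zero. The number of fields, the dimension $D\ge4$ and the number of derivatives are arbitrary, and no further symmetry is assumed. Up to field redefinitions and decoupled sums, such a theory either has a polynomial shift symmetry, or is a sigma model on a symmetric space, a Dirac-Born-Infeld brane or the special Galileon, with explicitly described corrections. Thus soft limits are equivalent to symmetries to all orders in the derivative expansion. The proof rests on a description of the Cox ring of a blow-up of momentum space as a classical ring of invariants. Along the way we prove a conjecture of Griffin, Grosvenor, Ho\v{r}ava and Yan, and we find a quintic Wess-Zumino term for the special Galileon.
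\end{abstract}

\maketitle

\section{Introduction}

The tree amplitudes of a theory of massless scalar fields are rational functions $A_n(p_1,\ldots,p_n)$ of null vectors that sum to zero. The theory is called \emph{$\sigma$-soft} if
\[ A_n = O(p_i^{\sigma}) \quad\text{as } p_i\to0 \]
for all $n$ and $i$. The case $\sigma=1$ is Adler's zero for pions \cite{Adl65}. A brane moving in flat space is 2-soft, and the special Galileon is 3-soft. In each of these examples the vanishing comes from cancellation among Feynman diagrams, and the cancellation is enforced by a nonlinear symmetry.

The soft bootstrap program \cite{CKNT15,CKNST17} takes the vanishing as the hypothesis and seeks all theories that satisfy it. Its results have mostly been obtained one multiplicity, one dimension and one derivative order at a time. In this paper we treat all cases at once, and answer the following questions:
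\begin{enumerate}
\item Does softness always come from a symmetry?
\item Is the known list of soft theories complete, once several fields, any dimension and higher derivative corrections are allowed?
\item Which Lagrangians are invariant under shifts of the fields by polynomials?
\end{enumerate}
Here is the answer to the first. The other two are answered in \S\ref{sec:Precise}, where our conventions are also given.

\begin{theorem}\label{thm:IntroSym}
Let $D\ge4$ and $\sigma\ge1$. A theory of any number of scalar fields in dimension $D$ is $\sigma$-soft if and only if, for every harmonic polynomial $h(x)$ of degree less than $\sigma$ with values in the space of fields, its action has an infinitesimal symmetry of the form $\delta\phi=h+O(\phi^2)$.
\end{theorem}

The main obstacle is to control the ambiguity that appears at each multiplicity, which is a polynomial in the momenta vanishing to order $\sigma$ along the $n$ linear subspaces $\{p_i=0\}$. Such polynomials make up the Cox ring of a blow-up of projective space. We identify this ring with the $\SL_{n-1}$-invariants of $n$ vectors and $D$ covectors, so that its generators are known. For $n\ge5$, imposing the equations $p_i^2=0$ creates no new generators. Anything exceptional about a soft theory is therefore decided by $A_4$, and a residue computation with two soft momenta leaves three exceptional possibilities.

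\subsection{Earlier results and constructions}\label{sec:Previous}

The closest predecessor of this paper is the ``periodic table'' of Cheung, Kampf, Novotn\'y, Shen and Trnka \cite{CKNST17}. They consider theories whose $n$-point vertices have $\rho(n-2)+2$ derivatives for a fixed $\rho$, and bound $\rho$, $\sigma$ and the order of the first interaction. Within these bounds they enumerate, for $D\le5$, the theories with one field or with flavor-ordered amplitudes. Theories mixing several values of $\rho$ are left open there. Kampf and Novotn\'y \cite{KN20} point out that a classification for several fields is missing. With Galileon power counting they settle the case of two fields for $\sigma=2$, give numerical evidence for up to five, and classify analogues of the special Galileon. Higher derivative corrections have been bootstrapped to finite order, for instance in \cite{EHJP19,LY19}. The relation between Adler's zero and the geometry of the target is developed in \cite{CHP22}.

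A second line of work assumes a symmetry and classifies the Lie algebras that can occur \cite{BB18a,BB18b,RSW19}. It arrives at the same exceptional models, and \cite{RSW19} excludes a special Galileon algebra with several fields. Bogers and Brauner note in \cite{BB18a} that there seems to be no general proof that an enhanced soft limit requires a symmetry. Beyond leading order this implication has in fact been doubted. A 3-soft quintic amplitude with fourteen derivatives, found in \cite{EHJP19}, was not reproduced by the invariant Lagrangians of \cite{CPT20,PN19}, and \cite{CPT20} concludes that the equivalence of soft limits and symmetries breaks down. We account for this amplitude in \S\ref{sec:Pentagon}.

As for question (3), Griffin, Grosvenor, Ho\v{r}ava and Yan \cite{GGHY15} encode parity-even vertices of a single field as graphs. They classify the invariants of linear shifts. For shifts of higher degree they construct invariants by superposing copies of the sum of all spanning trees on a manifestly invariant vertex, and they conjecture that there are no others.

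Several of our tools are borrowed. The presentation of the Cox ring of a blow-up along linear subspaces as a ring of invariants, with sections recovered by clearing denominators, goes back to Nagata and Mukai \cite{Muk04}; see \cite{DGJ} for the case of $\overline{M}_{0,n}$. Reading commutators off double soft limits is standard \cite{ACK10,CHY15}, and Proposition \ref{prop:Double} is close in spirit to the equivalence principles of \cite{BHJJR20}. The implication from symmetry to softness is known \cite{CKNST17}. Most of the constructions in \S\ref{sec:Catalogue} come from \cite{DW94,dRT10,HTW10,HJ15,Nov17}.

\subsection{Precise statement of the results}\label{sec:Precise}

Let $V$ be Minkowski space of dimension $D\ge4$, and let $F$ be a Euclidean space of dimension $N$. The field is a map $\phi:V\to F$. The \emph{order} of a term is its degree in $\phi$. A \emph{vertex} is a real differential polynomial in $\phi$ of a single order, with constant coefficients, invariant under the connected Lorentz group. A \emph{theory} is a formal sum
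\[ L=\tfrac12\,\phi\cdot\Box\phi+\sum_{n\ge4}L_n, \]
where $L_n$ is a vertex of order $n$. We allow $L_n$ to be an infinite series graded by the number of derivatives, and then all statements are read one degree at a time. As usual, cubic vertices are omitted because a field redefinition removes them when the cubic amplitude vanishes \cite[\S2.1]{CKNST17}.

Two theories are \emph{equivalent} if they differ by a divergence and a substitution $\phi\mapsto\phi+B(\phi)$, where $B$ is a Lorentz invariant series in $\phi$ and its derivatives of order at least three. A theory is \emph{decomposable} if it is equivalent to a sum of two theories on nonzero orthogonal summands of $F$. Such a sum is $\sigma$-soft exactly when both summands are, so it is enough to classify the indecomposable theories.

\begin{theorem}\label{thm:Main}
Let $\sigma\ge1$. An indecomposable theory is $\sigma$-soft if and only if it is equivalent to one of the following:
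\begin{enumerate}
\item[(0)] (any $\sigma$) a theory whose vertices are invariant, up to a divergence, under shifts of $\phi$ by all polynomials of degree less than $\sigma$;
\item[(1)] (when $\sigma=1$) the sigma model of a Riemannian symmetric space, plus covariant and Wess-Zumino terms;
\item[(2)] (when $\sigma=2$) the Dirac-Born-Infeld theory of a brane of codimension $N$ in flat space, plus covariant, Lovelock and Wess-Zumino terms;
\item[(3)] (when $\sigma=3$ and $N=1$) the special Galileon, plus covariant, Lovelock and Wess-Zumino terms.
\end{enumerate}
\end{theorem}

The terms named in (1)--(3) are defined in \S\ref{sec:Catalogue}. The next result makes (0) explicit. Put
\[ \omega:=p_1\wedge\cdots\wedge p_{n-1},\qquad G:=\det(p_i\cdot p_j)_{i,j\le n-1}. \]
When $\sum p_i=0$, the first of these is alternating in all $n$ momenta and the second is symmetric.

\begin{theorem}\label{thm:IntroVertex}
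Let $\sigma\ge1$.
\begin{enumerate}
\item A parity-even vertex with a fixed number of derivatives is invariant, up to a divergence, under shifts of degree less than $\sigma$ if and only if its symbol is $G^Qf$ for some $Q\ge0$, where $f$ is the symbol of a vertex with at least $\sigma-2Q$ derivatives on every field.
\item For $n\ge5$, every $\sigma$-soft contact amplitude of $n$ scalars is the amplitude of a vertex invariant, up to a divergence, under these shifts.
\end{enumerate}
\end{theorem}

By the matrix-tree theorem, $(-1)^{n-1}G$ is the sum over all trees on $\{1,\ldots,n\}$ of the product of $p_i\cdot p_j$ over the edges. Superposition of graphs is multiplication of symbols, so part (1) proves the conjecture of \cite{GGHY15}. Parity-odd vertices are covered by Corollary \ref{cor:Lorentz}.

\subsection{A quintic example: the pentagon}\label{sec:Pentagon}

Take $D=4$ and $N=1$, and let $\Pi$ be the Hessian of $\phi$. The graph of $\partial\phi$ is a Lagrangian submanifold of $V\oplus V$, and $\Pi$ is its Gauss map. Near $\Pi=0$ the Lagrangian Grassmannian carries a closed invariant 5-form with leading term $\tr(d\Pi^{\wedge5})$. Pulling back a primitive gives a Wess-Zumino term for the special Galileon. It begins with $\tr(\Pi\,d\Pi^{\wedge4})$, and its quintic amplitude is a nonzero multiple of
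\begin{equation}\label{eq:Pentagon}
\omega\sum_{\pi\in\Sn_5}\operatorname{sgn}(\pi)\,s_{\pi_1\pi_2}s_{\pi_2\pi_3}s_{\pi_3\pi_4}s_{\pi_4\pi_5}s_{\pi_5\pi_1},\qquad s_{ij}:=2p_i\cdot p_j.
\end{equation}
This amplitude is not zero. Indeed, the sum equals $-320$ at the on-shell point
\[ s_{13}=s_{24}=0,\quad s_{12}=s_{23}=s_{34}=1,\quad s_{14}=-3,\quad s_{15}=s_{45}=2,\quad s_{25}=s_{35}=-2. \]

By Theorem \ref{thm:IntroVertex} and the proof of Proposition \ref{prop:Lift}, every 3-soft quintic amplitude with fourteen derivatives comes in this way from an alternating $O(4)$-invariant 5-linear form on symmetric matrices. Invariant multilinear forms are spanned by products of traces, and only the trace of a product of five matrices survives alternation. So \eqref{eq:Pentagon} is, up to scalar, the amplitude of \cite{EHJP19}, and it does respect the special Galileon symmetry.

\section{Background: vertices and amplitudes}\label{sec:Background}

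Momenta are complex from now on, and we also write $V$ for the complexification. Let
\[ S:=\CC[p_1,\ldots,p_n]/(p_1+\cdots+p_n) \]
be the ring of polynomial functions of $n$ vectors with sum zero. Let $I_i\subset S$ be the ideal generated by the components of $p_i$, and set
\[ J_\sigma:=I_1^\sigma\cap\cdots\cap I_n^\sigma,\qquad I:=I_1\cdots I_n. \]
Non-positive powers of an ideal are understood to equal $S$.

Let $\epsilon_i$ be commuting variables of square zero and let $\chi_i\in F$. The \emph{symbol} of a vertex of order $n$ is the coefficient of $\epsilon_1\cdots\epsilon_n$ in its value at $\phi=\sum\epsilon_i\chi_ie^{p_i\cdot x}$. This identifies vertices modulo divergences with the real elements of $S\otimes F^{\otimes n}$ that are invariant under $\Sn_n$ and $SO(D)$. The groups acting in this paper all act completely reducibly on each graded piece. Hence a real invariant element in the image of a real equivariant map has a real invariant preimage; we refer to this as \emph{averaging}. For example, a symbol lies in $I^\sigma\otimes F^{\otimes n}$ if and only if it comes from a vertex with at least $\sigma$ derivatives on every field.

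\begin{lemma}\label{lem:Shift}
A vertex of order $n\ge2$ is invariant, up to a divergence, under $\delta\phi=h(x)$ for all polynomials $h$ of degree less than $\sigma$ if and only if its symbol lies in $J_\sigma\otimes F^{\otimes n}$.
\end{lemma}

\begin{proof}
The variation is a divergence if and only if its Euler-Lagrange expression vanishes. Since $h$ does not depend on $\phi$, this expression is the variation of the Euler-Lagrange expression of the vertex. The latter is the multilinear operator obtained by writing the symbol in the coordinates $p_1,\ldots,p_{n-1}$. It vanishes whenever its first argument is a polynomial of degree less than $\sigma$ if and only if each of its monomials has degree at least $\sigma$ in $p_1$. The other legs follow by symmetry.
\end{proof}

Let $\cC\subset V$ be the null cone, and let $Y_n\subset\cC^n$ be the set of tuples with sum zero. For a set $K$ of indices write $p_K:=\sum_{i\in K}p_i$ and $\epsilon_K:=\prod_{i\in K}\epsilon_i$. The amplitude $A_n$ is the usual sum over trees with $n$ leaves, in which a node contributes its symbol and an internal edge contributes $-1/p_K^2$. It is a function on $Y_n$ with values in $F^{\otimes n}$. Its denominators, the \emph{propagators}, are the $p_K^2$ with $3\le|K|\le n-3$.

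We recall the standard recursive form of this sum. Let $E=\Box\phi+O(\phi^3)$ be the Euler-Lagrange expression of $L$. Take a general $k\in\cC^{n-1}$ and put $P:=\sum k_j$. There is a unique sum $\Phi=\sum_K\epsilon_K\Phi_Ke^{k_K\cdot x}$ over the nonempty proper subsets $K\subset\{1,\ldots,n-1\}$, with $\Phi_{\{j\}}=\chi_j$, such that
\begin{equation}\label{eq:Current}
E(\Phi)=\epsilon_1\cdots\epsilon_{n-1}\,\cJ(k)\,e^{P\cdot x}
\end{equation}
for some $\cJ$. Then $A_n$ is the restriction of $\chi_n\cdot\cJ$ to $P^2=0$, with $p_n=-P$.

\begin{lemma}\label{lem:Equiv}
Equivalent theories have the same amplitudes. If two theories $L,L'$ agree below order $n$ up to divergences, then $A_n-A'_n$ is the restriction to $Y_n$ of the symbol of $L_n-L'_n$.
\end{lemma}

\begin{proof}
The Euler-Lagrange expression of $L(\psi+B(\psi))$ is $(1+B'^*)E(\psi+B(\psi))$, where $B'^*$ is the adjoint of the linearization of $B$. If $\Psi$ solves \eqref{eq:Current} for this theory, then $\Psi+B(\Psi)$ solves it for $L$ with the same right side. Deleting the $\epsilon_1\cdots\epsilon_{n-1}$ term of $\Psi+B(\Psi)$ changes $\cJ$ only by a multiple of $P^2$. The second claim is immediate from the sum over trees.
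\end{proof}

Call a point of $Y_{n-1}$ \emph{regular} if its entries are nonzero and not all proportional. At such a point the sum map $\cC^{n-1}\to V$ is a submersion, because two distinct hyperplanes $k_i^\perp$ and $k_j^\perp$ span $V$. So near this point $\cC^{n-1}$ has analytic coordinates $(k^0,P)\in Y_{n-1}\times V$.

\begin{definition}\label{def:Soft}
A \emph{soft arc} is an analytic arc $p(z)$ in $Y_n$ such that $p_i(z)=zq$ for some $i$ and some $q\in\cC$, and the other entries of $p(0)$ form a regular point. A function on $Y_n$ is \emph{$\sigma$-soft} if it is $O(z^\sigma)$ on every soft arc for which no propagator vanishes at $z=0$. A theory is $\sigma$-soft if all its amplitudes are.
\end{definition}

In the coordinates above, the condition says that the value at $(k^0,-zq)$ is divisible by $z^\sigma$. By continuity it is enough to check this for general $k^0$ and $q$.

\begin{proposition}\label{prop:Forward}
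Suppose that for each $h=(q\cdot x)^m\chi$, with $q\in\cC$, $\chi\in F$ and $m<\sigma$, the action has a symmetry $\delta\phi=h+\Delta$, where $\Delta$ has order at least two and coefficients polynomial in $x$. Then the theory is $\sigma$-soft.
\end{proposition}

\begin{proof}
The hypothesis says that $(h+\Delta)\cdot E=\partial_\mu\Theta^\mu$ for a series $\Theta$ with coefficients polynomial in $x$. The left side has no term of order two, so we may assume the same of $\Theta$. Evaluate at $\Phi$ and take the coefficient of $\epsilon_1\cdots\epsilon_{n-1}$. By \eqref{eq:Current}, the term $\Delta\cdot E$ contributes nothing. The linear part of $\Theta$ contributes nothing either, and its parts of order at least three involve only the $\Phi_K$ with $|K|\le n-3$. Thus
\[ h(x)\cdot\cJ=(\partial_\mu+P_\mu)\,\theta^\mu(x,k), \]
where $\theta$ is polynomial in $x$ and has only propagators as denominators. In particular, $\theta$ is analytic in $(k^0,P)$ near the start of an arc as in Definition \ref{def:Soft}.

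Fix $k^0$, and apply the linear functional sending $x^\alpha g(P)$ to $(-\partial_P)^\alpha g(0)$. By the Leibniz rule it annihilates the image of $\partial_\mu+P_\mu$. Hence $(q\cdot\partial_P)^m(\chi\cdot\cJ)$ vanishes at $P=0$ for all $m<\sigma$.
\end{proof}

\section{The Cox ring of the soft subspaces}\label{sec:Cox}

Put $r:=n-1$. Until \S\ref{sec:Contact}, any $n\ge2$ and $D\ge1$ are allowed. We introduce variables $c_1,\ldots,c_n$ and consider
\[ \cR:=\bigoplus_{a\in\mathbb{Z}^n}\bigl(I_1^{a_1}\cap\cdots\cap I_n^{a_n}\bigr)\,c^{-a}\ \subset\ S[c_1^{\pm1},\ldots,c_n^{\pm1}]. \]
For $n\ge3$ and $D\ge2$, this is the Cox ring of the blow-up of $\operatorname{Proj}S$ along the subspaces $\{p_i=0\}$, and the $c_i$ are the sections of the exceptional divisors.

Let $W=\CC^r$, and let $X:=W^n\times\Hom(W,V)$, with points $(v_1,\ldots,v_n,\xi)$. On $X$ we define
\begin{equation}\label{eq:Param}
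c_i:=(-1)^{n-i}\det(v_1,\ldots,\widehat{v_i},\ldots,v_n),\qquad q_i:=\xi(v_i),\qquad p_i:=c_iq_i.
\end{equation}
Cramer's rule gives $\sum c_iv_i=0$, and so $\sum p_i=0$. Where $c_n\ne0$, the vectors $v_1,\ldots,v_r$ form a basis of determinant $c_n$. Given this basis, $v_n$ is determined by $c$ and $\xi$ is determined by $q$. Therefore
\begin{equation}\label{eq:Chart}
X\cap\{c_n\ne0\}\ \cong\ \SL(W)\times\Bigl\{(c,q)\ \Big|\ c_n\ne0,\ \sum c_iq_i=0\Bigr\},
\end{equation}
and similarly for the other indices.

\begin{theorem}\label{thm:Cox}
The substitution \eqref{eq:Param} identifies $\cR$ with $\CC[X]^{\SL(W)}$. This ring is generated by the $c_i$, the components of the $q_i=p_i/c_i$, and the components of $\zeta:=\omega/(c_1\cdots c_n)$.
\end{theorem}

\begin{proof}
By \eqref{eq:Chart}, the substitution embeds $S[c^{\pm1}]$ in $\CC[X][c^{-1}]$, and it sends $\zeta$ to $\bigwedge^r\xi$. The first fundamental theorem of invariant theory \cite{Wey39} says that the $\SL(W)$-invariants of vectors and covectors are generated by the determinants of vectors, the pairings, and the determinants of covectors. These are exactly the elements listed. They lie in $\cR$, since the components of $\omega$ lie in every $I_i$.

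Conversely, let $f\in\bigcap I_i^{a_i}$. Its image in $\CC[X]$ is divisible by $c_i^{a_i}$ whenever $a_i>0$. The $c_i$ are pairwise non-associate irreducible polynomials, so $fc^{-a}\in\CC[X]$, and it is clearly invariant.
\end{proof}

\subsection{Shift-invariant vertices}

The \emph{defect} of a nonzero homogeneous element $f\in J_\sigma$ is the integer $n\sigma-\deg f$. Let $\Omega\subset S$ be the ideal generated by the components of $\omega$.

\begin{corollary}\label{cor:Defect}
Let $f\in J_\sigma$ have defect $k$. If $k\le0$, then $f\in I^\sigma$. If $k>0$, then $f\in\Omega^kI^{\sigma-k}$.
\end{corollary}

\begin{proof}
We may assume $\sigma\ge1$. Write $f/(c_1\cdots c_n)^\sigma$ as a combination of monomials in the generators, all of the correct degree in $p$ and multidegree in $c$. Suppose such a monomial has degree $\beta_i$ in $c_i$, degree $\alpha_i$ in $q_i$ and degree $\ell$ in $\zeta$. Then
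\[ \alpha_i-\beta_i+\ell=\sigma,\qquad \sum\alpha_i+r\ell=\deg f, \]
so $k=\ell-\sum\beta_i$. Using the relations $c_i\zeta=\pm\bigwedge_{j\ne i}q_j$, we may assume that either $\ell=0$ or all $\beta_i=0$. If $k\le0$ this forces $\ell=0$ and $\alpha_i\ge\sigma$. If $k>0$ it forces $\ell=k$ and $\alpha_i=\sigma-k$. Now set all $c_i=1$.
\end{proof}

\begin{corollary}\label{cor:Lorentz}
Let $f\in J_\sigma$ be $SO(D)$-invariant of defect $k>0$. Then $n\le D+1$, and the decomposition of $f$ into parity-even and parity-odd parts has the form
\[ f=Gf'+\omega f'',\qquad f'\in J_{\sigma-2},\quad f''\in J_{\sigma-1}. \]
Here $f'$ and $f''$ are $O(D)$-invariant, of defects $k-2$ and $k-1$ if nonzero, and $f''=0$ unless $n=D+1$.
\end{corollary}

\begin{proof}
Both parts of $f$ lie in $\Omega$, which is zero if $r>D$. So $r\le D$, and the even part is a polynomial in the entries of the Gram matrix of $p_1,\ldots,p_r$. Every singular symmetric matrix of size $r$ is the Gram matrix of linearly dependent vectors, on which $\Omega$ vanishes. The generic symmetric determinant is irreducible, so the even part is divisible by $G$.

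By the first fundamental theorem for $SO(D)$, the odd part vanishes if $r<D$, and is the determinant $\omega$ times an even invariant if $r=D$. Finally, the order of vanishing along $\{p_i=0\}$ is a valuation, which takes the value 2 on $G$ and the value 1 on $\omega$.
\end{proof}

Theorem \ref{thm:IntroVertex}(1) follows. One direction is Lemma \ref{lem:Shift} together with $G\in J_2$. For the other, divide the components of the symbol by $G$ until the defect is no longer positive, and apply Corollary \ref{cor:Defect}.

\subsection{Contact amplitudes}\label{sec:Contact}

We return to $D\ge4$. Let $\overline{X}\subset X$ be the subscheme defined by $q_1^2=\cdots=q_n^2=0$. It maps onto $Y_n$, as one sees by taking all $c_i=1$ in \eqref{eq:Chart}. Write $b_\xi$ for the pull-back of the metric of $V$ along $\xi$. Let $\Sigma\subset\overline{X}$ be the set of points where
\begin{enumerate}
\item[(a)] $b_\xi$ has rank at most two, or
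\item[(b)] some $v_i$ lies in the radical of $b_\xi$, or
\item[(c)] two of the $c_i$ vanish.
\end{enumerate}

\begin{lemma}\label{lem:Normal}
If $n\ge5$, then $\overline{X}$ is normal and irreducible, and $\Sigma$ has codimension at least two in it.
\end{lemma}

\begin{proof}
We first show that $\Sigma$ has codimension at least $n+2$ in $X$. The fiber of $\overline{X}$ over $\xi$ is $\cQ^n$, where $\cQ\subseteq W$ is the zero set of $b_\xi$. It has codimension $n$ in $W^n$ unless $b_\xi=0$.

Let $V_0\subset V$ be a nondegenerate subspace of dimension three. In $\Hom(W,V_0)$, the form $b_\xi$ has rank at most two exactly when $\xi$ is not surjective, which happens in codimension $r-2$. It is zero exactly when the image of $\xi$ lies in a null line, which happens in codimension $2r-1$. Intersecting a closed cone with a linear subspace cannot raise its codimension, so these numbers are lower bounds for the corresponding loci in $\Hom(W,V)$. The points of type (a) thus have codimension at least $n+r-2=2r-1$ in $X$. As $r\ge4$, this is at least $n+2$.

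Now fix $\xi$ with $b_\xi$ of rank at least three, so that $\cQ$ is an irreducible quadric of dimension $r-1$. We claim that (b) and (c) have codimension at least two in $\cQ^n$. For (b), the radical has dimension at most $r-3$. For (c), suppose $c_i=c_j=0$ and consider the other $r-1$ vectors. If they are independent, then $v_i$ and $v_j$ both lie in the hyperplane they span, which gives two conditions. Otherwise one of them lies in the span $U$ of the remaining $r-2$. This gives at least two conditions if $U\not\subset\cQ$, and at least one if $U\subset\cQ$. But $U\subset\cQ$ is itself a nontrivial condition, since $r-2\ge2$ and two general vectors of $\cQ$ are not orthogonal. This proves the claim.

Every component of $\overline{X}$ has codimension at most $n$, and off $\Sigma$ the $n$ equations have independent differentials. So $\overline{X}$ is a complete intersection that is regular in codimension one, and hence normal. Being a cone, it is connected, and so irreducible.
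\end{proof}

\begin{remark}\label{rem:Irred}
It follows that $Y_n$ is irreducible for $n\ge5$. The functions $p_K^2$ with $2\le|K|\le n-2$ are not identically zero on it, as tuples with four nonzero entries show. Consequently the propagators of $A_n$ are nonzero at the start of a general soft arc. By continuity, a $\sigma$-soft polynomial is $O(z^\sigma)$ on every soft arc.
\end{remark}

\begin{theorem}\label{thm:OnShell}
Let $n\ge5$ and $f\in S$. If $f$ is $\sigma$-soft on $Y_n$, then $f\in J_\sigma+(p_1^2,\ldots,p_n^2)$. If $f$ vanishes on $Y_n$, then $f\in(p_1^2,\ldots,p_n^2)$.
\end{theorem}

\begin{proof}
Regard $f$ as a function on $\overline{X}$. Let $\Gamma$ be a component of the divisor $\{c_i=0\}$, and choose a general point of $\Gamma$. This point lies outside $\Sigma$. So $c_j\ne0$ and $q_j\ne0$ for all $j\ne i$. These $q_j$ are not all proportional, because $v_1,\ldots,v_n$ span $W$ and $\xi$ has rank at least three. Thus the $p_j$ with $j\ne i$ form a regular point, and there is a soft arc $p(z)$ starting there with $p_i(z)=zq_i$.

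By \eqref{eq:Chart}, this arc lifts to an arc in $\overline{X}$ through our point: put $c_i=z$, keep $q_i$ and the other $c_j$ fixed, and put $q_j=p_j(z)/c_j$. Since $c_i=z$, the lift is transverse to $\Gamma$. The point was general, so $f$ vanishes to order at least $\sigma$ along $\Gamma$, while $c_i$ vanishes to order one.

The divisors $\{c_i=0\}$ have no common components, so by normality $f/(c_1\cdots c_n)^\sigma$ is regular on $\overline{X}$. It is also invariant. As $\SL(W)$ is reductive, Theorem \ref{thm:Cox} gives $g,g_1,\ldots,g_n\in\cR$ with
\[ f=(c_1\cdots c_n)^\sigma g+\sum_i c_i^{-2}p_i^2\,g_i. \]
The first claim follows by taking the coefficient of $c^0$ in $S[c^{\pm1}]$. If $f$ vanishes on $Y_n$, we can take $g=0$ because $\overline{X}$ is reduced.
\end{proof}

Averaging and Lemma \ref{lem:Shift} now give Theorem \ref{thm:IntroVertex}(2).

The case $n=4$ is different. Put $s=2p_1\cdot p_2$, $t=2p_1\cdot p_3$ and $u=2p_1\cdot p_4$, so that $s+t+u=0$ on $Y_4$. The Lorentz invariants in $S$ are the polynomials in $s$, $t$ and the $p_i^2$, and $s,t$ are independent on $Y_4$. So the second claim of Theorem \ref{thm:OnShell} still holds for invariants. A regular point of $Y_3$ spans a null plane, and such planes exist since $D\ge4$. On a general soft arc, $s$ and $t$ vanish to first order with general ratio. Hence a polynomial in $s,t$ is $\sigma$-soft exactly when it lies in $(s,t)^\sigma$. To obtain an element of $J_\sigma$ we ask for more.

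\begin{definition}
The \emph{weight} of the monomial $s^Qt^l$ is $2Q+l$. The weight of a series in $s,t$ with vector coefficients is the least weight of a monomial occurring in it.
\end{definition}

\begin{lemma}\label{lem:Four}
An $\Sn_4$-invariant element of $\CC[s,t]\otimes F^{\otimes4}$ of weight at least $2\sigma$ is the restriction to $Y_4$ of an element of $J_\sigma\otimes F^{\otimes4}$.
\end{lemma}

\begin{proof}
Suppose the element is homogeneous of degree $m$ in $s,t$, and put $Q=\max(2\sigma-m,0)$. It is divisible by $s^Q$, and so by symmetry it is divisible by $(stu)^Q$. The quotient has degree $m-3Q\ge2(\sigma-2Q)$. On $Y_4$ we have $stu=4G$, and $G\in J_2$. Moreover, the quadratic forms in $s,t$ are spanned by $s^2=4(p_1\cdot p_2)(p_3\cdot p_4)$ and its permutations, which are restrictions of elements of $J_1$.
\end{proof}

\section{Catalogue of soft theories}\label{sec:Catalogue}

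Each family in Theorem \ref{thm:Main} is specified by a basic Lagrangian $L^0$, a subalgebra $\hh\subseteq\so(F)$, and a space of \emph{corrections} that may be added to $L^0$. For type (0), we take $L^0$ to be free and $\hh=0$, and the corrections are the vertices with symbol in $J_\sigma\otimes F^{\otimes n}$, $n\ge4$.

\subsection{The exceptional Lagrangians}

For $\sigma=1,2,3$, the family of type $(\sigma)$ comes with two geometric objects. One is a covariant tensor $\Xi$ with leading term $\partial^\sigma\phi$. The other is an equivariant \emph{Gauss map} $\psi=\partial^{\sigma-1}\phi$ to a symmetric space $M$. The isotropy algebra of $M$ acts, together with $\so(V)$, as $\so(V)\oplus\hh$ on the tangent space $U:=\Sym^{\sigma-1}V\otimes F$, which also serves as a chart.

\subsubsection{Sigma models}
Let $M$ be a Riemannian symmetric space with tangent space $F$, curvature $R$ and holonomy algebra $\hh$. Regard $\phi$ as a map to $M$ in normal coordinates, where the metric is $\delta_{ab}-\frac13R_{acbd}\phi^c\phi^d+\cdots$. Put $L^0=-\frac12|d\phi|^2$ and $\Xi=d\phi$. The transvections of $M$ give symmetries $\delta\phi=\chi+O(\phi^2)$. The first Bianchi identity gives
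\begin{equation}\label{eq:A1}
A_4^{abcd}=t\,R_{abcd}+s\,R_{acbd}.
\end{equation}

\subsubsection{Branes}
Fix a real number $\gamma\ne0$, and give $V\oplus F$ the metric $dx^2+\gamma\,dy^2$. Let $g$ be the metric induced on the graph $y=\phi(x)$, with volume density $\sqrt g$ and second fundamental form $\Xi$. Put $L^0=\gamma^{-1}(1-\sqrt g)$ and $\hh=\so(F)$. The ambient isometries give the symmetries $\delta\phi=\chi$ and
\[ \delta\phi=(q\cdot x)\chi+\gamma(\chi\cdot\phi)\,q\cdot\partial\phi. \]
Here $M$ is the Grassmannian of nondegenerate $D$-planes, near $V\oplus0$. Expanding the determinant gives
\begin{equation}\label{eq:A2}
A_4^{abcd}=-\tfrac\gamma2\bigl(tu\,\delta_{ab}\delta_{cd}+su\,\delta_{ac}\delta_{bd}+st\,\delta_{ad}\delta_{bc}\bigr).
\end{equation}

\subsubsection{The special Galileon}
Let $N=1$, $\hh=0$ and $\gamma\ne0$. Give $V\oplus V$ the metric $dx^2+\gamma\,dy^2$ and the standard symplectic form. Let $g$ be the metric induced on the Lagrangian graph $y=\partial\phi(x)$. The symplectic form turns its second fundamental form into a cubic form $\Xi$. For a self-adjoint matrix $H$, the vector field $\dot y=Hx$, $\dot x=-\gamma Hy$ preserves both ambient structures. It acts on graphs by
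\begin{equation}\label{eq:Hidden}
\delta\phi=\tfrac12\bigl(x\cdot Hx+\gamma\,\partial\phi\cdot H\partial\phi\bigr).
\end{equation}
These vector fields and $\so(V)$ make the Lagrangian Grassmannian, near $V\oplus0$, a symmetric space $M$. Writing $e_j$ for the $j$-th elementary symmetric function of the eigenvalues of a matrix, put
\[ L^0=\sum_{j\ge0}\frac{(-\gamma)^j}{2j+2}\,\phi\,e_{2j+1}(\partial\partial\phi). \]
Up to a divergence, $L^0$ is invariant under affine shifts and under \eqref{eq:Hidden} for traceless $H$ \cite{HJ15,Nov17}. Its quartic symbol is $-\gamma G$, so
\begin{equation}\label{eq:A3}
A_4=-\tfrac\gamma4\,stu.
\end{equation}

\subsection{Corrections}

The corrections in types (1)--(3) are the formal linear combinations of the following terms. For a symmetric matrix $(z_{ij})$ of even size, we write $\Haf(z_{ij})$ for the sum over perfect matchings of the product of the matched entries.

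\subsubsection{Covariant terms}
Contract a product of at least four tensors $\nabla^j\Xi$ with a tensor invariant under $\so(V)\oplus\hh$, and in types (2) and (3) multiply by $\sqrt g$. The leading term is the same contraction of the tensors $\partial^{j+\sigma}\phi$.

\subsubsection{Lovelock terms}
In types (2) and (3), take an even $n=2j+2$ with $4\le n\le D+1$, and form the density
\[ \sqrt g\;\delta^{\mu_1\ldots\mu_{2j}}_{\nu_1\ldots\nu_{2j}}\,R^{\nu_1\nu_2}_{\mu_1\mu_2}\cdots R^{\nu_{2j-1}\nu_{2j}}_{\mu_{2j-1}\mu_{2j}} \]
from the curvature of $g$. Its variation with respect to $g$ is a nonzero multiple of $\sqrt g\,\Lambda$, where $\Lambda^\mu_\nu$ is the same contraction with one more pair of indices on $\delta$. This tensor is divergence-free \cite{Lov71}. So the variation with respect to the function $y(x)$ is proportional to $\sqrt g\,\Lambda^{\mu\nu}\nabla_\mu\nabla_\nu y$. By the Gauss equation, this begins with a nonzero multiple of
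\[ \delta^{\mu_0\ldots\mu_{2j}}_{\nu_0\ldots\nu_{2j}}\;y^{\nu_0}_{\mu_0}\,(y^{\nu_1}_{\mu_1}\cdot y^{\nu_2}_{\mu_2})\cdots(y^{\nu_{2j-1}}_{\mu_{2j-1}}\cdot y^{\nu_{2j}}_{\mu_{2j}}),\qquad y^\nu_\mu:=\partial^\nu\partial_\mu y. \]
After divergences are discarded, the density therefore begins in order $n$. Its symbol there is a nonzero multiple of $G\Haf(\chi_i\cdot\chi_{i'})$ in type (2), and of $G\Haf(p_i\cdot p_{i'})$ in type (3).

In type (2) with $N=1$, we also count as Lovelock terms the densities $\sqrt g\,e_{n-2}(\Xi)$ for all $4\le n\le D+1$. By Reilly's formula \cite{Rei73}, the normal variation of such a density is a nonzero multiple of $\sqrt g\,e_{n-1}(\Xi)$. So it too begins in order $n$, with symbol a nonzero multiple of $G$.

\subsubsection{Wess-Zumino terms}
Let $n=D+1$, and let $C$ be an alternating $n$-linear form on $U$ invariant under $\so(V)\oplus\hh$. It extends to an invariant form on $M$, which is closed because $M$ is symmetric. Let $\eta$ be the primitive given by the radial homotopy in the chart $U$. The Wess-Zumino term is the $D$-form $\psi^*\eta$.

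An infinitesimal symmetry changes $\eta$ by a closed, hence exact, form, and its action on the coordinates $x$ changes $\psi^*\eta$ by a divergence. So this term is invariant up to a divergence. It begins with a multiple of $C(\psi,d\psi,\ldots,d\psi)$, and its symbol in order $n$ is a nonzero multiple of
\[ \omega\cdot C\bigl(p_1^{\sigma-1}\otimes\chi_1,\ldots,p_n^{\sigma-1}\otimes\chi_n\bigr). \]

\medskip
All these theories are $\hh$-invariant and satisfy the hypothesis of Proposition \ref{prop:Forward}. In type (0) we take $\Delta=0$, noting that $(q\cdot x)^m$ is harmonic. In type (3) we use that $q\otimes q$ is traceless. This gives the easy half of Theorem \ref{thm:Main}:

\begin{proposition}\label{prop:Easy}
Every theory listed in Theorem \ref{thm:Main} is $\sigma$-soft.
\end{proposition}

The next result says that there are as many corrections as there could possibly be.

\begin{proposition}\label{prop:Lift}
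Fix one of the families, and let $n\ge4$. Let $f\in J_\sigma\otimes F^{\otimes n}$ be real, homogeneous, and invariant under $\Sn_n$, $SO(D)$ and $\hh$. Then there is a correction with no terms of order less than $n$ whose symbol in order $n$ agrees with $f$ on $Y_n$.
\end{proposition}

\begin{proof}
There is nothing to prove in type (0). If $f$ has defect at most zero, then Corollary \ref{cor:Defect} and averaging show that it is the symbol of an invariant contraction of tensors $\partial^{j+\sigma}\phi$, and we use covariant terms. Otherwise $n\le D+1$ and $f=Gf'+\omega f''$ as in Corollary \ref{cor:Lorentz}. Both $f'$ and $f''$ are $\hh$-invariant. Under $\Sn_n$, the first is symmetric and the second is alternating.

Suppose $f''\ne0$, so that $n=D+1$. The defect of $f''$ is at least zero. If it were positive, then $G$ would divide $f''$, and so $2n-2\le\deg f''<n(\sigma-1)$. As $\deg f''$ is even, this forces $\sigma=3$, $N=1$ and $f''\in\CC G$, which is not alternating. So the defect is zero. By Corollary \ref{cor:Defect}, $f''$ comes from a polynomial of degree exactly $\sigma-1$ in each $p_i$, that is, from an $n$-linear form on $U$. By averaging, this form may be taken alternating and invariant. Hence $\omega f''$ is the leading symbol of a Wess-Zumino term.

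Suppose $f'\ne0$. Then $2n-2+\deg f'<n\sigma$, so $\sigma\ge2$. If $\sigma=2$, then $f'$ is a constant symmetric tensor invariant under $\so(F)$. For $N\ge2$ it is thus a multiple of $\Haf(\chi_i\cdot\chi_{i'})$, with $n$ even. For every $N$, then, $Gf'$ is the leading symbol of a Lovelock term.

If $\sigma=3$, then $f'\in J_1$ has even degree at most $n+1$. Its defect is not positive, since $\deg G>n$. So $f'\in I$, and its degree is $n$ or $n+1$. If $n$ is even, then $f'$ is a multiple of $\Haf(p_i\cdot p_{i'})$, and we use a Lovelock term. If $n=2j+1$, then $f'$ is the symbol of a combination of
\[ (\partial\phi\cdot\partial\phi)^j\,\Box\phi\qquad\text{and}\qquad(\partial\phi\cdot\partial\phi)^{j-1}\,\partial^\mu\phi\,\partial^\nu\phi\,\partial_\mu\partial_\nu\phi. \]
These are proportional modulo the divergence of $(\partial\phi\cdot\partial\phi)^j\partial^\mu\phi$. Hence $f'$ vanishes on $Y_n$, and no correction is needed for it.
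\end{proof}

\section{Completeness of the catalogue}\label{sec:Complete}

We begin by recording how amplitudes determine a theory.

\begin{lemma}\label{lem:Remove}
A vertex of order $n\ge4$ whose symbol vanishes on $Y_n$ can be removed from a theory by an equivalence that makes no other change in orders at most $n$. If $F=F'\oplus F''$ is a nontrivial orthogonal decomposition, and all amplitudes with legs in both summands vanish, then the theory is decomposable.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:OnShell} and the discussion following it, the components of the symbol lie in $(p_1^2,\ldots,p_n^2)$. By averaging, the vertex equals $B\cdot\Box\phi$ up to a divergence, with $B$ Lorentz invariant of order $n-1$. The substitution $\phi\mapsto\phi-B$ removes it.

For the second claim, suppose there are no mixed vertices below order $n$. By Lemma \ref{lem:Equiv}, the mixed part of the symbol of $L_n$ vanishes on $Y_n$, so it can be removed. Now use induction on $n$.
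\end{proof}

For the rest of this section, $L$ is an indecomposable $\sigma$-soft theory.

\subsection{Two soft legs}

For a real tensor $\tau\in F\otimes F$, let $A_4^\tau$ be the series in $s,t$ with real matrix coefficients given by $(A_4^\tau)^{cd}=\sum\tau_{ab}A_4^{abcd}$. For a matrix $T$, we write $T^{(j)}A_n$ for the result of applying $T$ to the $j$-th tensor factor of $A_n$.

\begin{proposition}\label{prop:Double}
Suppose that $A_4^\tau$ has weight $w<2\sigma$. Then its part of weight $w$ is a single term, equal to one of the following:
\begin{enumerate}
\item[(i)] $s^{\sigma-1}t\,T$, where $\sum_jT^{(j)}A_n=0$ for all $n$;
\item[(ii)] $s^{\sigma-2}t^2\,T$, where $T$ is a scalar matrix.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the part of weight $w$ as $\sum_Qs^Qt^{w-2Q}T_Q$. Fix $n\ge4$ and a point $k\in Y_n$ with $k_K^2\ne0$ whenever $2\le|K|\le n-2$. Choose general $q,q'\in\cC$ and put
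\[ \alpha_j=2q\cdot k_j,\qquad\beta_j=2q'\cdot k_j,\qquad\kappa=2q\cdot q'. \]
Since $k$ is regular, there are null vectors $p_j(y,z)$, analytic near $(y,z)=(0,0)$ and equal to $k_j$ there, with sum $-yq-zq'$. Let $\cA(y,z)$ be the value of $A_{n+2}$ at $(p_1,\ldots,p_n,yq,zq')$, with the last two legs contracted with $\tau$.

The only propagators that vanish at the origin are
\[ d_j:=(p_j+yq+zq')^2=\alpha_jy+\beta_jz+\cdots,\qquad1\le j\le n, \]
and a tree contains at most one of them. A tree containing $d_j$ consists of a quartic node joined to a tree with $n$ leaves. Modulo $d_j$, the symbol at this node is $A_4^\tau(\kappa yz,\,2yq\cdot p_j)$. Therefore
\[ \cA=\cA^0-\sum_j d_j^{-1}\,A_4^\tau(\kappa yz,\,2yq\cdot p_j)^{(j)}\cA^j, \]
where $\cA^0,\ldots,\cA^n$ are analytic at the origin, and $\cA^j(0,0)=A_n(k)$ for $j\ge1$. Expand $\cA$ into rational functions homogeneous in $(y,z)$. Up to a polynomial, the component $\cA_{w-1}$ of degree $w-1$ is
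\[ -\sum_{j,Q}\frac{(\kappa yz)^Q(\alpha_jy)^{w-2Q}}{\alpha_jy+\beta_jz}\;T_Q^{(j)}A_n(k). \]

Fixing a small $z\ne0$ and letting $y$ vary gives a soft arc on which no propagator vanishes at $y=0$, and likewise with $y$ and $z$ exchanged. So the analytic function $\cA\prod d_j$ is divisible by $y^\sigma z^\sigma$. It follows that $\cA_{w-1}$ vanishes to order at least $\sigma$ along both $y=0$ and $z=0$. The form $y^{-\sigma}\cA_{w-1}(y,1)\,dy$ is thus regular at $y=0$. It is regular at infinity as well, since its coefficient is $O(y^{w-1-2\sigma})$ and $w<2\sigma$. Its residues at the points $y=-\beta_j/\alpha_j$ must sum to zero, which says that
\begin{equation}\label{eq:Residue}
\sum_Q\kappa^Q\sum_j\alpha_j^{\sigma-1-Q}(-\beta_j)^{w-\sigma-Q}\;T_Q^{(j)}A_n(k)=0.
\end{equation}

From now on let $Q$ be the least index with $T_Q\ne0$, and put $T=T_Q$ and $l=w-2Q$. Since $A_4\in(s,t)^\sigma$, we have
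\begin{equation}\label{eq:Ineq}
Q+l\ge\sigma,\qquad 2Q+l<2\sigma.
\end{equation}
In particular, $l\ge1$. Equation \eqref{eq:Residue} is an identity of rational functions on $\cC\times\cC$. Divide it by $\kappa^Q$ and set $q'=q$, so that $\kappa=0$ and $\beta_j=\alpha_j$. For $n=4$ we obtain
\[ \sum_{j=1}^4\alpha_j^{l-1}\,T^{(j)}A_4(k)=0. \]
The $k_j$ span a nondegenerate subspace of dimension three and $D\ge4$, so as $q$ varies the $\alpha_j$ are subject only to $\sum\alpha_j=0$. If $l\ge3$, the four functions $\alpha_j^{l-1}$ are linearly independent, and so $T^{(4)}A_4=0$. Contracting with $\tau$ and taking the coefficient of $s^Qt^l$ gives $TT^{\top}=0$. This is impossible for a nonzero real matrix.

Hence $l$ is 1 or 2. The inequalities \eqref{eq:Ineq} hold for every term of weight $w$, so each such term has a positive power of $t$. There is therefore only one term. If $l=1$, then $Q=\sigma-1$ by \eqref{eq:Ineq}, and \eqref{eq:Residue} is the assertion (i).

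If $l=2$, then $Q=\sigma-2$, and \eqref{eq:Residue} becomes $\sum_j(q\cdot k_j)\,T^{(j)}A_n(k)=0$. Exchanging legs 3 and 4 transposes $A_4^\tau$ and replaces $t$ by $-s-t$, so $T$ is symmetric. Choose an orthonormal eigenbasis. A component of $A_n$ whose legs have eigenvalues $\lambda_1,\ldots,\lambda_n$ is annihilated by the vector $\sum\lambda_jk_j$. Unless all $\lambda_j$ are equal, this vector is nonzero for general $k$, as one sees from tuples with four nonzero entries and Remark \ref{rem:Irred}. So no amplitude mixes different eigenspaces. By Lemma \ref{lem:Remove} and indecomposability, $T$ is scalar.
\end{proof}

\subsection{The quartic amplitude}

\begin{proposition}\label{prop:Quartic}
There is a family in the catalogue for $\sigma$, with basic Lagrangian $L^0$ and algebra $\hh$, such that all amplitudes of $L$ are $\hh$-invariant and $A_4-A_4(L^0)$ has weight at least $2\sigma$.
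\end{proposition}

\begin{proof}
Let $w$ be the weight of $A_4$. If $w\ge2\sigma$ we take type (0), so assume $w<2\sigma$. By Proposition \ref{prop:Double}, $w$ is $2\sigma-1$ or $2\sigma-2$, and the component $A^{\min}$ of $A_4$ of degree $\sigma$ in $s,t$ is nonzero. This component is divisible by $s^{w-\sigma}$, and so by symmetry it is divisible by $(stu)^{w-\sigma}$. Thus $0\le3(w-\sigma)\le\sigma$. The only possibilities for $(\sigma,w)$ are $(1,1)$, $(2,2)$ and $(3,4)$.

\emph{The case $\sigma=1$.} The symmetry exchanging legs 2 and 3 shows that $A^{\min}$ has the form \eqref{eq:A1} for some tensor $R$. The symmetry exchanging legs 3 and 4 then says that $R$ is skew in its last two indices and satisfies the first Bianchi identity. The permutation $(13)(24)$ gives $R_{abcd}=R_{cdab}$. So $R$ is an algebraic curvature tensor. By Proposition \ref{prop:Double}(i), each curvature operator $\sum\tau_{ab}R_{ab\,\cdot\,\cdot}$ annihilates all amplitudes, and in particular annihilates $R$. By Cartan's theorem \cite{Hel78}, a curvature tensor with this property is the curvature of a symmetric space, whose holonomy algebra is spanned by the curvature operators. We take its sigma model. The difference $A_4-A_4(L^0)$ lies in $(s,t)^2$.

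\emph{The case $\sigma=2$.} The quadratic forms $tu$, $su$, $st$ form a basis permuted by $\Sn_4$. Hence
\[ A^{\min}=tu\,Z_{abcd}+su\,Z_{acbd}+st\,Z_{adbc}, \]
where $Z\ne0$ is symmetric in each pair of indices and under exchange of the pairs. The part of weight two is $-t^2Z$. By Proposition \ref{prop:Double}(ii), each matrix $Z_{ab\,\cdot\,\cdot}$ is scalar. So $Z_{abcd}=-\frac\gamma2\delta_{ab}\delta_{cd}$ for some $\gamma\ne0$, and $A^{\min}$ is given by \eqref{eq:A2}.

Now let $\tau\ne0$ be skew. Then $A_4^\tau$ has no term of weight two, and its coefficient of $st$ is $\gamma\tau$. By Proposition \ref{prop:Double}(i), $\tau$ annihilates all amplitudes, and $A_4^\tau$ has no $t^3$ term. Thus the amplitudes are $\so(F)$-invariant. Exchanging legs 1 and 2 replaces $t$ by $-s-t$, so the coefficient of $t^3$ in $A_4$ is skew in these legs. This coefficient is therefore zero. All other monomials of degree at least three have weight at least four.

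\emph{The case $\sigma=3$.} Here $A^{\min}=stu\,Z$ with $Z\ne0$ totally symmetric. By Proposition \ref{prop:Double}(ii), each matrix $Z_{ab\,\cdot\,\cdot}$ is scalar, so $Z_{abcd}$ is a multiple of $\delta_{ab}\delta_{cd}$. This is totally symmetric only if $N=1$. So $A^{\min}$ is given by \eqref{eq:A3} for some $\gamma\ne0$. The full amplitude $A_4$ is a series in $s^2+t^2+u^2$ and $stu$, which have weights two and four. The term $(s^2+t^2+u^2)^2$ does not occur, since Proposition \ref{prop:Double} excludes $t^4$. All other terms of degree at least four have weight at least six.
\end{proof}

\subsection{Higher multiplicities}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
One direction is Proposition \ref{prop:Easy}. For the other, take the family given by Proposition \ref{prop:Quartic}. Suppose inductively that, after an equivalence, $L$ agrees below order $n$ with a member $L'$ of this family. For $n=4$ we take $L'=L^0$.

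By Lemma \ref{lem:Equiv}, the difference $A_n-A_n'$ is the restriction to $Y_n$ of the symbol of $L_n-L'_n$. It is $\sigma$-soft and $\hh$-invariant, because $A_n$ and $A'_n$ both are. Each of its homogeneous components is therefore the restriction of an element of $J_\sigma\otimes F^{\otimes n}$. This follows from Theorem \ref{thm:OnShell} if $n\ge5$, and from Proposition \ref{prop:Quartic} and Lemma \ref{lem:Four} if $n=4$. By averaging, we may take these elements to be real and invariant under $\Sn_n$, $SO(D)$ and $\hh$.

Add to $L'$ the corrections provided by Proposition \ref{prop:Lift}. The symbol of $L_n-L'_n$ now vanishes on $Y_n$. By Lemma \ref{lem:Remove}, after a further equivalence $L$ and $L'$ agree below order $n+1$. This step uses corrections of order at least $n$ and a substitution of order $n-1$, so the process converges order by order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IntroSym}]
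The symmetries imply softness by Proposition \ref{prop:Forward}. Conversely, by Theorem \ref{thm:Main} a $\sigma$-soft theory is equivalent to a sum of theories from the catalogue. These have the required symmetries, since the harmonic polynomials are spanned by the powers $(q\cdot x)^m$ with $q\in\cC$. Finally, a substitution $\phi\mapsto\phi+O(\phi^3)$ carries a symmetry $h+O(\phi^2)$ to one of the same form.
\end{proof}

\section{Questions for further study}

\begin{itemize}
\item Our theorem imposes the same order of vanishing on every field. Which theories occur when different fields are assigned different orders? Theorem \ref{thm:Cox} already allows this.
\item Positivity of the metric on $F$ enters Proposition \ref{prop:Double} twice. Do new exceptional theories appear when the kinetic term is indefinite?
\item What replaces Theorem \ref{thm:Main} when $D=3$, where $Y_3$ has no regular points?
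\item Is there an analogue of Theorem \ref{thm:OnShell} for particles with spin, or for loop integrands?
\end{itemize}

\end{document}
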